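\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hc}{H_{\mathrm{cris}}}

\title[The crystalline Artin--Mumford invariant]{The crystalline Artin--Mumford invariant via hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pagano and Valloni showed that birational smooth projective varieties over
an algebraically closed field of positive characteristic have the same
torsion in their third crystalline cohomology. We give a short proof of
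this theorem. The main step is that a correspondence supported over a
divisor sends $\Hc^2(-/W_n)$ into the span of the components of that
divisor. The theorems of Bertini and Lefschetz reduce this to the case of a
curve on a surface, where it is enough to normalize the curve.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of positive
characteristic $p$, with Witt ring $W$, and $W_n=W/p^n$. Varieties are
integral and defined over $k$.

Artin and Mumford \cite{AM} detected the irrationality of certain complex
unirational threefolds through the torsion in their third integral
cohomology. The usual proofs that this torsion is a birational invariant
rely on resolution of singularities or on the Brauer group, and neither
carries over directly to crystalline cohomology. The crystalline statement
was recently established by Pagano and Valloni \cite[Theorem~1.1]{PV}. We
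give a simpler proof, which also identifies the inverse isomorphism.

\begin{thm}\label{thm: main}
Let $f\colon X\dashrightarrow Y$ be a birational map of smooth projective
varieties, and let $\Gamma\subset X\times Y$ be the closure of its graph.
Then
\[
\Gamma_*\colon\Tors\Hc^3(X/W)\longrightarrow\Tors\Hc^3(Y/W)
\]
is an isomorphism of $W$-modules. Its inverse is induced by the transpose
$\Gamma^t$.
\end{thm}

\subsection{Strategy of the proof}
Let $X$ and $Y$ be smooth projective varieties, and let $D\subset Y$ be a
reduced divisor. We say that $Z\in\CH^{\dim X}(X\times Y)$ is
\emph{supported over $D$} if it restricts to zero in the Chow group of
$X\times(Y\setminus D)$. Equivalently, $Z$ is represented by a cycle on
$X\times D$ \cite[Proposition~1.8]{Fulton}. In the setting of
Theorem~\ref{thm: main}, the difference $\Gamma^t\circ\Gamma-\Delta_X$ is
supported over a divisor of $X$. It therefore suffices to show that such
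correspondences kill the torsion of $\Hc^3$.

If $D$ had a resolution $\widetilde D$, one would try to factor the action
through the torsion-free module $\Hc^1(\widetilde D/W)$. To avoid resolving
$D$, we first move down one degree. Every torsion class of degree three is
the Bockstein of a class in some $\Hc^2(X/W_n)$, and the Bockstein kills
divisor classes. The theorem thus follows from the next statement.

\begin{prop}\label{prop: key}
Let $X$ and $Y$ be smooth projective varieties, and let $D\subset Y$ be a
reduced divisor with prime components $D_1,\dots,D_s$. If
$Z\in\CH^{\dim X}(X\times Y)$ is supported over $D$, then for every
$n\geq1$
\[
Z_*\Hc^2(X/W_n)\subseteq\sum_{j=1}^s W_n\cdot\cl(D_j)
\qquad\text{in }\Hc^2(Y/W_n).
\]
\end{prop}

The advantage of degree two is that the assertion can be tested on a
surface. Restriction to a general hypersurface of large degree is injective
on $\Hc^2(-/W_n)$ and keeps each $D_j$ integral, as long as $\dim Y\geq3$.
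Once $Y$ is a surface, the $D_j$ are curves. The action then factors
through $\Hc^0$ of their normalizations, which gives the result.

\subsection*{Previous works}
Ambrosi and Valloni \cite{AV} proved that $\Hc^3(X/W)$ is torsion-free for
stably rational $X$, by showing that divisor classes span
$H^2_{\mathrm{dR}}(X/k)$. Ambrosi and Ancona \cite[Section~7]{AA} showed
that crystalline torsion obstructs a decomposition of the diagonal.

The closest work is \cite{PV}. There the kernel and the cokernel of
$\Gamma_*$ in degree two are studied separately. The tools are the Cartier
operator, the Nygaard filtration, syntomic cohomology and semilinear
algebra, together with the birational invariance of the Brauer group and of
$H^i(\mathcal O)$ \cite{CR11}. The present argument needs none of these. It
shares with \cite{PV} the action of correspondences on crystalline
cohomology. From \cite{AV,PV} it takes the idea of combining the universal
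coefficient sequence with the fact that divisor classes lift to $W$.

Factoring a correspondence through a resolution of its support is the
method of Bloch and Srinivas \cite{BS}; see \cite{Voisin} for its
application to torsion in $H^3$. The use of
$\Gamma^t\circ\Gamma-\Delta_X$ to prove birational invariance is also
standard; see \cite[Example~16.1.11]{Fulton} and \cite{CR11}. The
crystalline weak Lefschetz theorem is due to Berthelot \cite{Ber73}, and
reducing questions on $H^2$ to surfaces is a classical device. Our
contribution is to use that reduction, with finite coefficients, in place
of a resolution of $D$.

\subsection*{Outline of the paper}
Section~\ref{sec: correspondences} states the facts on crystalline
cohomology that we quote. Proposition~\ref{prop: key} is proved in
Section~\ref{sec: divisor}, and Theorem~\ref{thm: main} in
Section~\ref{sec: main}. For completeness, the appendix proves the form of
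weak Lefschetz that we need.

\section{Correspondences and cohomology}\label{sec: correspondences}

All varieties in this section are smooth and projective. Chow groups have
integer coefficients.

\subsection{Gysin maps and cycle classes}
We quote two standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{fact: A}
The groups $\Hc^*(T/W)$ are the cohomology of a perfect complex
$R\Gamma(T)$ of $W$-modules. The complex $R\Gamma(T)\otimes^L_WW_n$
computes $\Hc^*(T/W_n)$, which for $n=1$ is de Rham cohomology, and
$\Hc^0(T/W_n)=W_n$. The K\"unneth formula and Poincar\'e duality hold for
these complexes. In particular, a morphism $g\colon T\to T'$ has a Gysin
map
\[
g_*\colon R\Gamma(T)\longrightarrow R\Gamma(T')[2\dim T'-2\dim T]
\]
in the derived category $D(W)$, which is functorial and satisfies the
projection formula. See \cite[Chapters~V--VII]{Ber74} and
\cite[\S7]{BO}.

\item\label{fact: B}
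The cycle class maps $\cl\colon\CH^r(T)\to\Hc^{2r}(T/W)$ form a ring
homomorphism that commutes with pull-backs and push-forwards.
\end{enumerate}

The classes in \ref{fact: B} are those of Berthelot and Gros
\cite[II, \S4]{Gros}. Their compatibilities amount to saying that the
action of Chow correspondences on $\Hc^*(-/W)$ respects composition. A
reference with integral coefficients is
\cite[Corollary~1.7 and Section~5]{AS}; for $j$ large, the groups
$H^i_{j,nr}(T,W\Omega^\bullet_T)$ in that statement are $\Hc^i(T/W)$.
Compare \cite[Theorem~3.4.6]{CR12}. We also write $\cl$ for the reduction
of the cycle class to $W_n$-coefficients.

\subsection{The action with finite coefficients}
A class $Z\in\CH^{\dim X+r}(X\times Y)$ is a correspondence of degree $r$
from $X$ to $Y$. It defines a morphism in $D(W)$,
\[
Z_*:=p_{2*}\bigl(p_1^*(-)\cup\cl(Z)\bigr)\colon
R\Gamma(X)\longrightarrow R\Gamma(Y)[2r],
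\]
and hence linear maps $\Hc^i(X/\Lambda)\to\Hc^{i+2r}(Y/\Lambda)$ for
$\Lambda=W$ and $\Lambda=W_n$. These maps are additive in $Z$.

As for any cohomology theory satisfying \ref{fact: A} and \ref{fact: B},
the projection and K\"unneth formulas give $(Z'\circ Z)_*=Z'_*\circ Z_*$.
They also show that the graph of a morphism $g$ acts as $g_*$, and its
transpose as $g^*$. In particular the diagonal acts as the identity. For
morphisms $g\colon Y\to Y'$ and $h\colon Y''\to Y$, we obtain from
\cite[Proposition~16.1.1]{Fulton} that
\begin{equation}\label{eq: push pull}
\bigl((\id_X\times g)_*Z\bigr)_*=g_*\circ Z_*,
\qquad
\bigl((\id_X\times h)^*Z\bigr)_*=h^*\circ Z_*.
\end{equation}

Tensoring $R\Gamma(T)$ with $0\to W\xrightarrow{p^n}W\to W_n\to0$ gives the
exact sequence
\begin{equation}\label{eq: bockstein}
\Hc^2(T/W)\longrightarrow\Hc^2(T/W_n)\xrightarrow{\ \delta\ }
\Hc^3(T/W)[p^n]\longrightarrow0.
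\end{equation}
This sequence is natural for morphisms in $D(W)$. Hence every
correspondence $Z$ of degree zero satisfies
\begin{equation}\label{eq: commute}
\delta\circ Z_*=Z_*\circ\delta.
\end{equation}

\section{Correspondences supported over a divisor}\label{sec: divisor}

This section proves Proposition~\ref{prop: key}. We keep its notation and
put $e=\dim Y$, so that $Z$ is the class of a cycle of dimension $e$.

\subsection{Curves and surfaces}

\begin{lemma}\label{lemma: surfaces}
Proposition~\ref{prop: key} holds if $e\leq2$.
\end{lemma}

\begin{proof}
By additivity, we may assume that $Z=[T]$ for an $e$-dimensional subvariety
$T\subset X\times D_j$. Let $C$ be the normalization of $D_j$, and let
$\nu\colon C\to Y$ be the natural map. Since $\dim C\leq1$, the projective
variety $C$ is smooth.

There is a subvariety $T'\subset X\times C$ that maps birationally onto
$T$. Indeed, if $T$ dominates $D_j$, lift it over a dense open subset of
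$D_j$ where $C\to D_j$ is an isomorphism, and take the closure. Otherwise
$T=T_0\times\{y\}$ for a closed point $y\in D_j$, and we take
$T'=T_0\times\{c\}$ with $\nu(c)=y$.

Thus $(\id_X\times\nu)_*[T']=[T]$. As $T'$ has codimension $\dim X-1$ in
$X\times C$, it is a correspondence of degree $-1$. By
\eqref{eq: push pull}, the map $Z_*$ factors as
\[
\Hc^2(X/W_n)\xrightarrow{[T']_*}\Hc^0(C/W_n)=W_n
\xrightarrow{\ \nu_*\ }\Hc^2(Y/W_n).
\]
Finally, $\nu_*(1)=\cl(\nu_*[C])=\cl(D_j)$.
\end{proof}

\subsection{Cutting by a hypersurface}

\begin{lemma}\label{lemma: hypersurface}
If $e\geq3$, there is a smooth closed subvariety $i\colon S\hookrightarrow Y$
of codimension one such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each scheme $D_j\cap S$ is a prime divisor on $S$;
\item $i^*\colon\Hc^2(Y/W_n)\to\Hc^2(S/W_n)$ is injective for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
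Embed $Y$ by a large power of a very ample line bundle, and let $S$ be a
general hyperplane section. Bertini's theorem says that a general
hyperplane section of a projective variety of dimension at least two is
integral of codimension one, and is smooth if the variety is smooth
\cite[I, Th\'eor\`eme~6.3 and Corollaire~6.11]{Jouanolou}. Applied to $Y$,
it shows that $S$ is a smooth variety. Applied to the $D_j$, which have
dimension $e-1\geq2$, it gives (a). Since $2<e$, part (b) follows from the
weak Lefschetz theorem, Lemma~\ref{lemma: lefschetz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: key}]
We use induction on $e$. By Lemma~\ref{lemma: surfaces} we may assume that
$e\geq3$. Choose $i\colon S\hookrightarrow Y$ as in
Lemma~\ref{lemma: hypersurface}, and set
\[
Z_S:=(\id_X\times i)^*Z\in\CH^{\dim X}(X\times S).
\]
The restriction of $Z_S$ to $X\times(S\setminus D)$ is a pull-back of the
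restriction of $Z$ to $X\times(Y\setminus D)$, so it vanishes. Hence $Z_S$
is supported over the reduced divisor underlying $D\cap S$. By (a), the
prime components of this divisor are the $D_j\cap S$, and
$\cl(D_j\cap S)=i^*\cl(D_j)$.

Let $a\in\Hc^2(X/W_n)$. By \eqref{eq: push pull} and the induction
hypothesis, there are $\lambda_j\in W_n$ with
\[
i^*Z_*a=(Z_S)_*a=\sum_j\lambda_j\cl(D_j\cap S)
=i^*\Bigl(\sum_j\lambda_j\cl(D_j)\Bigr).
\]
By (b), it follows that $Z_*a=\sum_j\lambda_j\cl(D_j)$.
\end{proof}

\section{Proof of the main theorem}\label{sec: main}

We return to the notation of Theorem~\ref{thm: main}. The following lemma
is well known.

\begin{lemma}\label{lemma: graph}
The class $\Gamma^t\circ\Gamma-\Delta_X\in\CH^{\dim X}(X\times X)$ is
supported over a divisor $D\subset X$.
\end{lemma}

\begin{proof}
Choose a reduced divisor $D\subset X$ such that $f$ restricts to an open
immersion $g\colon U\to Y$, where $U=X\setminus D$. Both
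$\Gamma\cap(U\times Y)$ and $\Gamma\cap(X\times g(U))$ are then equal to
the graph of $g$. By definition,
\[
\Gamma^t\circ\Gamma=p_{13*}\bigl(p_{12}^*\Gamma\cdot p_{23}^*\Gamma^t\bigr),
\]
where the product is taken on $X\times Y\times X$. On the open subset
$X\times Y\times U$, the cycle $p_{23}^*\Gamma^t$ is the image of the
section $(x,u)\mapsto(x,g(u),u)$ of $p_{13}$. The projection formula
therefore gives
\[
(\Gamma^t\circ\Gamma)|_{X\times U}=(\id_X\times g)^*\Gamma .
\]
Since $\id_X\times g$ is an open immersion with image $X\times g(U)$, the
right-hand side is $\Delta_X|_{X\times U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $Z=\Gamma^t\circ\Gamma-\Delta_X$, and let $t\in\Hc^3(X/W)$ be killed by
$p^n$. By \eqref{eq: bockstein}, we can write $t=\delta(a)$ with
$a\in\Hc^2(X/W_n)$. By Lemma~\ref{lemma: graph} and
Proposition~\ref{prop: key}, the class $Z_*a$ is a $W_n$-linear combination
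of divisor classes. It therefore lies in the image of $\Hc^2(X/W)$, and
\eqref{eq: bockstein} and \eqref{eq: commute} give
\[
\Gamma^t_*\Gamma_*t-t=Z_*t=\delta(Z_*a)=0.
\]
So $\Gamma^t_*\Gamma_*$ is the identity of $\Tors\Hc^3(X/W)$. The same
argument for $f^{-1}$ shows that $\Gamma_*\Gamma^t_*$ is the identity of
$\Tors\Hc^3(Y/W)$.
\end{proof}

\begin{rmk}
The argument shows that any correspondence of degree zero supported over a
divisor kills $\Tors\Hc^3(X/W)$. For example, suppose that
$\Delta_X=[\{x\}\times X]+Z$ with $Z$ supported over a divisor. The first
term acts through the cohomology of a point, so $\Hc^3(X/W)$ is
torsion-free. For projective varieties, this recovers the obstruction of
\cite{AA} in degree three.
\end{rmk}

\appendix
\section{Weak Lefschetz with finite coefficients}

The result below is a form of Berthelot's theorem \cite{Ber73}, and the
proof is the standard one.

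\begin{lemma}\label{lemma: lefschetz}
Let $Y$ be a smooth projective variety of dimension $e\geq2$, and let $L$
be a very ample line bundle on $Y$. For all sufficiently large $m$ and
every smooth $S\in|L^{\otimes m}|$, the restriction map
\[
\Hc^q(Y/W_n)\longrightarrow\Hc^q(S/W_n)
\]
is injective for all $q<e$ and all $n\geq1$.
\end{lemma}

\begin{proof}
By Serre duality and Serre vanishing
\cite[III, Theorem~7.6(b)]{Hartshorne}, for $m$ large we have
\begin{equation}\label{eq: serre}
H^q\bigl(Y,\Omega^j_Y(-aS)\bigr)=0
\qquad(q<e,\ a\geq1,\ j\geq0).
\end{equation}
Applying this to $a$ and $a+1$ gives $H^q(S,\Omega_Y^j(-aS)|_S)=0$ for
$q<e-1$. The conormal sequence yields exact sequences
\[
0\longrightarrow\Omega_S^{j-1}(-(a+1)S)\longrightarrow
\Omega^j_Y(-aS)|_S\longrightarrow\Omega^j_S(-aS)\longrightarrow0,
\]
where $\Omega_S^{-1}=0$. Induction on $j$ now shows that
\begin{equation}\label{eq: on S}
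H^q\bigl(S,\Omega^j_S(-aS)\bigr)=0\qquad(q+j<e-1,\ a\geq1).
\end{equation}

Let $K^\bullet$ be the kernel of the surjection
$\Omega_Y^\bullet\to\Omega_S^\bullet$. Its terms fit into exact sequences
\[
0\longrightarrow\Omega^j_Y(-S)\longrightarrow K^j\longrightarrow
\Omega_S^{j-1}(-S)\longrightarrow0.
\]
By \eqref{eq: serre} and \eqref{eq: on S}, we have $H^q(Y,K^j)=0$ for
$q+j<e$. Hence $R\Gamma(Y,K^\bullet)$ has no cohomology in degrees less
than $e$.

Let $F$ be the fibre of $R\Gamma(Y)\to R\Gamma(S)$ in $D(W)$. By
\ref{fact: A}, we have $F\otimes^L_Wk\simeq R\Gamma(Y,K^\bullet)$. Since
$W_n$ is a successive extension of copies of $k$, the complex
$F\otimes^L_WW_n$ also has no cohomology in degrees less than $e$. The
lemma follows from the exact sequence
\[
H^q(F\otimes_W^LW_n)\longrightarrow\Hc^q(Y/W_n)\longrightarrow\Hc^q(S/W_n).
\qedhere
\]
\end{proof}

\end{document}
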